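\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\hor}{hor}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\bX}{\partial X}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\dphi}{\delta_\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\bb}{\mathbf b}

\title[Equilibrium states for CAT(-1) spaces]{Equilibrium states for geodesic flow on arbitrary proper CAT(-1) spaces}
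\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete non-elementary group act on a proper CAT(-1) space. We determine which continuous potentials for the geodesic flow have a Gibbs measure; they need not be bounded. For every such potential, the pressure equals the weighted critical exponent, and an equilibrium state exists if and only if the Patterson--Sullivan Gibbs measure is finite and integrates the negative part of the potential. The equilibrium state is then unique, and it is Bernoulli up to a period. We assume no dimension bound, geodesic completeness, finite entropy or strong positive recurrence, and we allow torsion.
\end{abstract}
\maketitle

\section{Introduction}

We decide when the geodesic flow on a quotient of a proper $\CAT(-1)$ space has an equilibrium state. In pinched negative curvature the answer is due to Otal and Peign\'e \cite{OP} and to Paulin, Pollicott and Schapira \cite{PPS}: the pressure is a critical exponent, and whether it is attained depends on the finiteness of a Gibbs measure. Dilsavor and Thompson \cite{DT} built Gibbs measures on geodesically complete $\CAT(-1)$ spaces for bounded potentials with the Bowen property. They proved that a finite Gibbs measure is the unique equilibrium state, provided the limit set has finite upper box dimension. They left open the case of an infinite Gibbs measure \cite[\S6.1.5]{DT}. We prove the full dichotomy, with no further geometric hypothesis, for every potential that has a Gibbs measure.

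Throughout, $(X,d)$ is a proper $\CAT(-1)$ space and $\Gamma$ is a discrete non-elementary group of isometries. The geodesic flow $(g_t)$ acts on the space $GX$ of geodesic lines $c:\RR\to X$ and on $GX_0=\Gamma\backslash GX$. A \emph{potential} is a continuous function $\varphi:GX_0\to\RR$, which we identify with its lift to $GX$. Write $\Phi(c,t)=\int_0^t\varphi(g_uc)\,du$. Fix $p\in X$ and put $|a|=d(p,ap)$ for $a\in\Gamma$.

\begin{definition}\label{def:bowen}
An \emph{$R$-segment for $a\in\Gamma$} is a pair $(c,t)\in GX\times[0,\infty)$ with $d(c(0),p)\le R$ and $d(c(t),ap)\le R$. A potential has the \emph{local Bowen property} if for each $R$ there is $C(R)$ such that $|\Phi(c,t)-\Phi(c',t')|\le C(R)$ whenever $(c,t)$ and $(c',t')$ are $R$-segments for the same element of $\Gamma$.
\end{definition}

This class contains the potentials of \cite{DT} and all uniformly locally H\"older potentials, bounded or not (Lemma \ref{lem:examples}). Let $\bphi(a)$ be the supremum of $\Phi$ over the $R_*$-segments for $a$, where $R_*$ is a large constant fixed in \S\ref{s.coarse}. The Poincar\'e series and its critical exponent are
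\[
\PP(s)=\sum_{a\in\Gamma}e^{\bphi(a)-s|a|},\qquad \dphi=\inf\{s:\PP(s)<\infty\}.
\]
We use the Gibbs property in the sense of \cite{PPS,DT}, recalled in Definition \ref{def:gibbs}. Our first result says that Definition \ref{def:bowen} is the exact regularity it requires.

\begin{thmx}\label{A}
A potential $\varphi$ has a Gibbs measure if and only if it has the local Bowen property and $\dphi<\infty$. In that case the least exponent of a Gibbs measure is $\dphi$. It is attained by a \emph{Gibbs state}, that is, an invariant measure locally comparable to the product of two Patterson--Sullivan measures and Lebesgue measure (Definition \ref{def:state}). On $GX_0$, every Gibbs state is conservative and ergodic if $\PP(\dphi)=\infty$, and completely dissipative otherwise.
\end{thmx}

The \emph{pressure} $P(\varphi)$ is the supremum of $h_\nu+\int\varphi\,d\nu$ over the flow-invariant Borel probability measures $\nu$ on $GX_0$ with $\int\varphi^-d\nu<\infty$. Here $h_\nu$ is the entropy of $g_1$ and $\varphi^\pm=\max\{\pm\varphi,0\}$. An \emph{equilibrium state} is such a measure attaining the supremum.

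\begin{thmx}\label{B}
If $\varphi$ has the local Bowen property, then $P(\varphi)=\dphi\in(-\infty,\infty]$. The supremum defining $P(\varphi)$ may be restricted to compactly supported measures.
\end{thmx}

The next theorem is our main result.

\begin{thmx}\label{C}
Suppose that $\varphi$ has the local Bowen property and $\dphi<\infty$, and let $m_\varphi$ be a Gibbs state on $GX_0$. Then $\varphi$ has an equilibrium state if and only if $m_\varphi$ is finite and $\int\varphi^-dm_\varphi<\infty$. In that case $m_\varphi/\|m_\varphi\|$ is the only equilibrium state. Moreover, $m_\varphi$ is finite if and only if
\[
\limsup_{s\downarrow\dphi}\,(s-\dphi)\PP(s)>0.
\]
\end{thmx}

The integrability condition is automatic when $\varphi$ is bounded below. The measures constructed in \cite{DT} are Gibbs states in our sense (Remark \ref{rem:DT}), so Theorem \ref{C} removes the dimension hypothesis from \cite[Theorem C]{DT} and adds the converse. For $\varphi=0$, the supremum of the entropies is always the critical exponent $\delta_\Gamma$. When $\delta_\Gamma$ is finite, it is attained exactly when the Bowen--Margulis measure is finite, and by no other measure.

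Finally, we describe the flow up to isomorphism. The length spectrum is \emph{non-arithmetic} if the translation lengths of the hyperbolic elements of $\Gamma$ generate a dense subgroup of $\RR$.

\begin{thmx}\label{D}
In the setting of Theorem \ref{C}, suppose that $m_\varphi$ is finite. With respect to $m_\varphi/\|m_\varphi\|$, the geodesic flow is either Bernoulli or the suspension of a Bernoulli shift under a constant roof. It is Bernoulli if the length spectrum is non-arithmetic.
\end{thmx}

\subsection{Previous results}
Roblin \cite{Rob} developed the theory of the Bowen--Margulis measure on $\CAT(-1)$ spaces. Broise-Alamichel, Parkkonen and Paulin \cite{BPP} constructed Gibbs measures for potentials depending only on the germ of a geodesic. Apart from \cite{DT}, three recent papers are close to ours.

Cavallucci \cite{Cav} proved that $P(0)=\delta_\Gamma$ for line-convex hyperbolic spaces, assuming that $\Gamma$ is virtually torsion-free and that a covering growth rate is finite. He left open the inequality $P(0)\ge\delta_\Gamma$ for arbitrary torsion, even on $\CAT(-1)$ spaces. Theorem \ref{B} settles the $\CAT(-1)$ case.

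Climenhaga, Thompson and Wang \cite{CTW} extended the specification approach to non-compact flows, and applied it to torsion-free actions on geodesically complete $\CAT(-1)$ spaces. They obtain a variational principle for the Gurevich--Sarig pressure, which overlaps with Theorem \ref{B}. They also obtain a unique equilibrium state when the potential is strongly positive recurrent and bounded above and the entropy is finite. Theorem \ref{C} replaces these sufficient conditions by a necessary and sufficient one. Definition \ref{def:bowen} is a large-scale version of their Bowen condition. Their abstract condition lets the scale shrink as the reference set grows, so it is formally weaker than ours.

Liu and Liu \cite{LL} proved the analogue of Theorems \ref{B} and \ref{C} for $\varphi=0$ on nonpositively curved manifolds with a closed rank one geodesic and $\delta_\Gamma<\infty$. Both \cite{CTW} and \cite{LL} also cover manifolds which are not locally $\CAT(-1)$, and we do not treat those.

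The Bernoulli property goes back to Ornstein and Weiss \cite{OW}. For H\"older potentials on compact locally $\CAT(-1)$ spaces it is due to Constantine, Lafont and Thompson \cite{CLT}. In the non-compact case, mixing is proved in \cite{Bab,BPP} for the measures considered there.

\subsection{Proof ideas and challenges}
\subsubsection{On the proof of Theorem \ref{A}}
Following \cite{DT}, we use weights that are additive only up to an error. Our errors depend on the reference set, so there is no uniform quasi-cocycle, and we cannot correct a quasi-invariant product measure by a bounded density as is done there. Instead we run Patterson's construction on pairs of orbit points, which gives an invariant limit directly. The remaining steps adapt arguments of Sullivan \cite{Sul} and Roblin \cite{Rob}.

\subsubsection{On the proofs of Theorems \ref{B} and \ref{C}}
The arguments in \cite{OP,PPS,DT,LL} use an unstable partition which carries all the entropy, and this is where a dimension or growth bound enters. We use no such partition. We label the returns to a cross-section by elements of $\Gamma$; labels of this kind also appear in \cite{LL}. The new step is to read the label after a \emph{random} number of returns, geometrically distributed with mean $1/q$. The labels determine both the orbit and the random choices, so their entropy gains a term $\log(1/q)$. For an equilibrium state, this gain cancels the logarithm of the pole of $\PP(\dphi+q)$. The law of the label therefore stays at bounded relative entropy from Patterson's approximating measure as $q\to0$, which forces absolute continuity at infinity.

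Dilsavor and Thompson also deduce uniqueness from a bound on relative entropy, in their case along unstable leaves. The conclusion is analogous to the equality case of the entropy--drift inequality for random walks \cite{BHM}. Our lower bound on the pressure uses free subsemigroups, in the manner of Bishop and Jones \cite{BJ}.

\subsubsection{On the proof of Theorem \ref{D}}
As in \cite{OW}, we verify the very weak Bernoulli condition by matching unstable leaves along stable leaves. We obtain the matching from the ergodic decomposition of the action of $\Gamma$ on horospheres, which requires no continuity of densities.

\subsection{Organization of paper}
Background is collected in \S\ref{s.prelim}. Gibbs states are constructed in \S\ref{s.PS}, and Theorem \ref{A} is proved in \S\ref{s.gibbs}. Theorems \ref{B}, \ref{C} and \ref{D} are proved in \S\ref{s.VP}, \S\ref{s.ES} and \S\ref{s.bernoulli} respectively.

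\section{Preliminaries}\label{s.prelim}

\subsection{$\CAT(-1)$ spaces and geodesic flow}
See \cite{BH,Rob} for the facts in this subsection. Let $\bar X=X\cup\bX$ be the visual compactification. The Gromov product $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$ extends continuously to $x,y\in\bar X$, and is infinite exactly when $x=y\in\bX$. It is $1$-Lipschitz in each argument that lies in $X$. There is $\kappa>0$ such that, for $x,y,z\in\bar X$ and $o,o'\in X$,
\begin{gather}
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\kappa,\label{eq:hyp}\\
(x|y)_o\le d(o,[x,y])\le(x|y)_o+\kappa,\label{eq:dist}\\
(x|o')_o+(x|o)_{o'}=d(o,o').\label{eq:sum}
\end{gather}
We omit the subscript when $o=p$, and we abbreviate $ap$ to $a$ inside Gromov products. Thus $|ab|=|a|+|b|-2(a^{-1}|b)$. Nearest-point projection to a geodesic is well defined and $1$-Lipschitz.

The number $M(R)=\#\{a\in\Gamma:|a|\le R\}$ is finite. The limit set $\Lambda$ is infinite and $\Gamma$ acts minimally on it. The group $\Gamma$ contains hyperbolic elements and fixes no point of $\bX$.

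We use the metric $d_{GX}(c,c')=\int d(c(t),c'(t))e^{-2|t|}dt$ on $GX$ and the quotient metric on $GX_0$. The flow has unit speed on $GX$. Convexity and the triangle inequality give
\begin{equation}\label{eq:metric}
d(c(0),c'(0))\le d_{GX}(c,c')\le d(c(0),c'(0))+1.
\end{equation}
Write $c^\pm=c(\pm\infty)$ and $\beta_\eta(x,y)=\lim_{z\to\eta}(d(x,z)-d(y,z))$. The strong stable leaf $W^{ss}(c)$ consists of the lines $c'$ with $c'^+=c^+$ and $\beta_{c^+}(c(0),c'(0))=0$. Comparison with an ideal triangle gives
\begin{equation}\label{eq:contract}
d_{GX}(g_tc,g_tc')\le Ce^{-t}\qquad(c'\in W^{ss}(c),\ t\ge0),
\end{equation}
where $C$ depends only on an upper bound for $d(c(0),c'(0))$. Reversing time gives the strong unstable leaf $W^{uu}(c)$ and the corresponding estimate.

Let $\partial^2X$ be the set of pairs of distinct boundary points. We identify $\partial^2X\times\RR$ with $GX$ by $(\xi,\eta,t)\mapsto g_tc_{\xi\eta}$, where $c_{\xi\eta}$ runs from $\xi$ to $\eta$ and is nearest to $p$ at time $0$.

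\subsection{Facts from coarse geometry}\label{s.coarse}
The next two lemmas are standard. We include proofs to fix the constants.

\begin{lemma}\label{lem:segment}
Let $x,y\in X$ and $\xi,\eta\in\bX$ satisfy $(\xi|y)_x\le D$, $(x|\eta)_y\le D$ and $d(x,y)>2D+\kappa$. Then $(\xi|\eta)_x\le D+\kappa$. If $c$ runs from $\xi$ to $\eta$ and is nearest to $x$ at time $0$, then $d(c(0),x)$ and $d(c(d(x,y)),y)$ are at most $5D+8\kappa$.
\end{lemma}
\begin{proof}
By \eqref{eq:sum} we have $(\eta|y)_x>D+\kappa$, so \eqref{eq:hyp} gives the first claim. Then $d(c(0),x)\le D+2\kappa$ by \eqref{eq:dist}, and so $(c(0)|\eta)_y\le2D+2\kappa$. Hence $d(c(t),y)\le2D+3\kappa$ for some $t\ge0$, and $|t-d(x,y)|\le3D+5\kappa$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $(x_k)_{k\in\ZZ}$ be points of $X$ with $(x_{k-1}|x_{k+1})_{x_k}\le D$ and $d(x_k,x_{k+1})\ge2D+4\kappa$. Then $x_k$ converges to points $\xi$ and $\eta$ of $\bX$ as $k\to-\infty$ and $k\to\infty$. For every $k$, both $(\xi|x_{k+1})_{x_k}$ and $(x_{k-1}|\eta)_{x_k}$ are at most $D+\kappa$.
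\end{lemma}
\begin{proof}
We claim that $(x_i|x_{k+1})_{x_k}\le D+\kappa$ for $k>i$. This holds for $k=i+1$. If it holds for $k-1$, then $(x_i|x_{k-1})_{x_k}\ge D+3\kappa$ by \eqref{eq:sum}, and \eqref{eq:hyp} gives it for $k$. Symmetrically, $(x_{k-1}|x_j)_{x_k}\le D+\kappa$ and $(x_{k+1}|x_j)_{x_k}\ge D+3\kappa$ for $j>k$. By \eqref{eq:hyp} again, $(x_i|x_j)_{x_k}\le D+2\kappa$ for $i<k<j$.

The claim implies $d(x_0,x_k)\ge2\kappa k$ for $k>0$. Hence $(x_k|x_j)_{x_0}\ge2\kappa k-D-2\kappa$ for $j>k>0$, so $x_k$ converges to a boundary point as $k\to\infty$. The same holds as $k\to-\infty$, and the inequalities pass to the limit.
\end{proof}

Fix disjoint closed neighborhoods $U_1,U_2\subset\bX$ of two limit points, and let $R_0=1+\kappa+\sup_{U_1\times U_2}(\cdot|\cdot)$. By \eqref{eq:hyp},
\begin{equation}\label{eq:two}
\text{for each $x\in\bar X$, the set $\{\eta\in\bX:(x|\eta)<R_0\}$ contains $U_1$ or $U_2$.}
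\end{equation}
Given $a\in\Gamma$, choose $\xi,\eta$ with $(a|\xi)<R_0$ and $(a^{-1}|\eta)<R_0$. If $|a|>2R_0+\kappa$, Lemma \ref{lem:segment} gives a $(5R_0+8\kappa)$-segment for $a$ on the line from $\xi$ to $a\eta$. Only finitely many elements remain, so we can fix $R_*$ such that every $a\in\Gamma$ has an $R_*$-segment.

\subsection{Measures and entropy}\label{s.entropy}
Let $\pi:GX\to GX_0$ be the quotient map, and fix a continuous $\chi\ge0$ on $GX$ with $\sum_{a}\chi\circ a=1$. A $\Gamma$-invariant Radon measure $\tilde m$ on $GX$ induces the measure $m=\pi_*(\chi\tilde m)$ on $GX_0$. It satisfies
\begin{equation}\label{eq:unfold}
\int_{GX_0}\sum_{a\in\Gamma}f\circ a\,dm=\int_{GX}f\,d\tilde m\qquad(f\ge0).
\end{equation}
In particular $m(\pi B)\le\tilde m(B)$, and $m(A)=0$ if and only if $\tilde m(\pi^{-1}A)=0$. Let $B_t(c,r)$ be the set of $c'\in GX$ with $d_{GX}(g_uc,g_uc')<r$ for $0\le u\le t$.

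\begin{definition}[\cite{PPS,DT}]\label{def:gibbs}
A \emph{Gibbs measure} for $\varphi$ with exponent $\sigma\in\RR$ is a Radon measure $\tilde m$ on $GX$, invariant under $\Gamma$ and the flow, with the following property. For each compact $F\subset GX$ and each sufficiently large $r$ there is $k\ge1$ such that
\[
k^{-1}\le\frac{\tilde m(B_t(c,r))}{e^{\Phi(c,t)-\sigma t}}\le k\qquad\text{whenever $c\in F$, $t\ge0$ and $g_tc\in\Gamma F$.}
\]
\end{definition}

We use the following classical facts about invertible probability preserving systems on standard Borel spaces; see for instance \cite{CFS,Dow}. We write $H$ for Shannon entropy.
\begin{itemize}
\item (Abramov) If $S$ is ergodic, the map it induces on a set of measure $q$ has entropy $h(S)/q$. The special flow over $S$ with an integrable roof $r$, bounded away from $0$, has entropy $h(S)/\int r$.
\item (Kolmogorov--Sinai) Let $\alpha$ be a Borel function with countably many values. If the sequence $(\alpha\circ S^n)_{n\in\ZZ}$ separates points, then $h(S)\le H(\alpha)$. If $H(\alpha)<\infty$, then $h(S)\ge\lim\frac1nH(\alpha,\dots,\alpha\circ S^{n-1})$.
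\item Entropy adds under products, is preserved by finite-to-one factor maps, and integrates over the ergodic decomposition.
\end{itemize}
Let $\bp,\bb$ be probability vectors on $\Gamma$ with $-\sum\bp\log\bb<\infty$. Then $H(\bp)\le-\sum\bp\log\bb$, so the relative entropy $\KL(\bp\|\bb)=-\sum\bp\log\bb-H(\bp)$ is finite and nonnegative. For $A\subset\Gamma$, Jensen's inequality on $A$ and on its complement gives
\begin{equation}\label{eq:KLset}
\bp(A)\log\frac1{\bb(A)}\le\KL(\bp\|\bb)+\log2.
\end{equation}

\subsection{The local Bowen property}
\begin{lemma}\label{lem:examples}
A potential has the local Bowen property if, for some positive $\eps,C,\vartheta$, one of the following holds:
\begin{enumerate}
\item $|\Phi(c,t)-\Phi(c',t)|\le C$ whenever $c'\in B_t(c,\eps)$;
\item $|\varphi(c)-\varphi(c')|\le Cd_{GX}(c,c')^\vartheta$ whenever $d_{GX}(c,c')<\eps$.
\end{enumerate}
\end{lemma}
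\begin{proof}
Let $(c,t)$ and $(c',t')$ be $R$-segments for $a$. All bounds below depend only on $R$ and $\varphi$. The potential is bounded on the lines whose footpoint is within a given distance of $\Gamma p$. We may therefore assume that $t$ is large, and we may add or remove pieces of bounded length at the ends.

Apply Lemma \ref{lem:segment} with $x=c(0)$, $y=c(t)$ and $D=4R$. It gives a line $c''$ from $c^-$ to $c'^+$ at bounded distance from $c$ at times $0$ and $t$. After bounded time shifts of $c''$ and $c'$, we have $c''\in W^{uu}(c)\cap W^{ss}(c')$. By \eqref{eq:contract}, $d_{GX}(g_uc,g_uc')\le C'(e^{-u}+e^{u-t})$ for $0\le u\le t$. Choose $L$ with $2C'e^{-L}<\eps$. Under either hypothesis, the two integrals over $[L,t-L]$ differ by a bounded amount.
\end{proof}

\begin{remark}
Our results apply to some groups with $\delta_\Gamma=\infty$. Take a ray with vertices $v_0,v_1,\dots$ and attach $2^j$ loops at $v_j$, all edges having length one. Let $X$ be the universal cover and $\Gamma$ the deck group. Then $\delta_\Gamma\ge j\log2$ for every $j$. Let $\varphi$ be minus the distance from the footpoint to $v_0$, a Lipschitz potential. The edges leaving $v_j$ have total weight at most $(2^{j+1}+2)e^{1-j}\le4e$, so $\dphi\le\log(4e)$.
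\end{remark}

\section{A Patterson--Sullivan construction on pairs}\label{s.PS}

From now on $\varphi$ has the local Bowen property, except in Proposition \ref{prop:necessary}.

\subsection{Weights}
\begin{lemma}\label{lem:weights}
For each $R$ there is $K_R$ with the following properties.
\begin{enumerate}
\item If $(c,t)$ is an $R$-segment for $a$, then $|\Phi(c,t)-\bphi(a)|\le K_R$ and $|t-|a||\le2R$.
\item If $(a^{-1}|b)\le R$, then $|\bphi(ab)-\bphi(a)-\bphi(b)|\le K_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Definition \ref{def:bowen} and the triangle inequality. For (2), take an $R_*$-segment $(c,t)$ for $ab$. We have $(p|abp)_{ap}\le R$. By \eqref{eq:dist} and convexity, $d(ap,c(u))\le R':=R+\kappa+R_*$ for some $u\in[0,t]$. Then $(c,u)$ and $(a^{-1}g_uc,t-u)$ are $R'$-segments for $a$ and $b$. Apply (1) three times and enlarge $K_R$.
\end{proof}

If $c$ is the axis of a hyperbolic element $\gamma$ with translation length $\ell$, then $\bphi(\gamma^n)-n\Phi(c,\ell)$ is bounded for $n\ge0$. Hence $\dphi\ge\Phi(c,\ell)/\ell>-\infty$.

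\subsection{Patterson--Sullivan measures and Gibbs states}
For the rest of this section and in \S\ref{s.gibbs}, assume that $\dphi<\infty$. Put
\[
w(a)=\bphi(a)-\dphi|a|,\qquad w^\iota(a)=w(a^{-1}).
\]
After enlarging $K_R$, both functions satisfy Lemma \ref{lem:weights}(2). We write $A\asymp_RB$ if $k^{-1}B\le A\le kB$ for a constant $k$ that depends on $R$ but not on the group elements or sets involved.

\begin{definition}\label{def:state}
A \emph{Patterson--Sullivan measure for $w$} is a probability measure $\mu$ on $\Lambda$ such that, for every $R$,
\begin{equation}\label{eq:qc}
\mu(aE)\asymp_Re^{w(a)}\mu(E)\quad\text{for $a\in\Gamma$ and Borel $E\subset\{\eta:(a^{-1}|\eta)<R\}$.}
\end{equation}
Let $\mu$ and $\mu^\iota$ be such measures for $w$ and $w^\iota$. Let $\lambda$ be a $\Gamma$-invariant measure on $\partial^2X$ with $\lambda\asymp_R\mu^\iota\otimes\mu$ on $\{(\xi|\eta)<R\}$ for every $R$. We call $\tilde m=\lambda\otimes dt$, and the measure $m$ it induces on $GX_0$, a \emph{Gibbs state}.
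\end{definition}

Taking $R>|a|$ in \eqref{eq:qc} shows that $\Gamma$ preserves the class of $\mu$. By minimality, $\mu$ has full support in $\Lambda$. A Gibbs state is a Radon measure invariant under $\Gamma$ and the flow.

\begin{remark}\label{rem:DT}
In the setting of \cite{DT}, their weight $\bphi(p,ap)$ differs from $\bphi(a)$ by a bounded amount. By their roughly geodesic property, their quasi-cocycle $Q(a^{-1},\eta;\varphi-\dphi)$ is within a constant depending on $R$ of $w(a)$ when $(a^{-1}|\eta)<R$. The same property bounds their weighted Gromov product on $\{(\xi|\eta)<R\}$. So their measure $m_\varphi$ satisfies Definition \ref{def:state}. For $\varphi=0$, so does the Bowen--Margulis measure of \cite{Rob}.
\end{remark}

\begin{proposition}\label{prop:construct}
A Gibbs state exists.
\end{proposition}
\begin{proof}
Patterson's lemma \cite{Pat} gives a nondecreasing $\psi:[0,\infty)\to[1,\infty)$, with $\psi(t+u)/\psi(t)\to1$ as $t\to\infty$ for each $u$, such that
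\[
Z_s=\sum_a\psi(|a|)e^{w(a)-s|a|}
\]
is finite for $s>0$ and tends to infinity as $s\downarrow0$. Writing $\mathcal D$ for Dirac masses, set
\begin{align*}
\mu_s&=Z_s^{-1}\sum_a\psi(|a|)e^{w(a)-s|a|}\mathcal D_{ap},\\
\lambda_s&=Z_s^{-2}\sum_{a,b}\psi(|a|)\psi(|b|)e^{w(a^{-1}b)-s|a^{-1}b|}\mathcal D_{(ap,bp)}.
\end{align*}
Define $\mu_s^\iota$ like $\mu_s$, using $w^\iota$. Both are probability measures on $\bar X$. We regard $\lambda_s$ as a measure on the locally compact space $Y=\{(x,y)\in\bar X^2:(x|y)<\infty\}$. For $0<s\le1$, Lemma \ref{lem:weights}(2) gives
\begin{equation}\label{eq:product}
\lambda_s\asymp_R\mu_s^\iota\otimes\mu_s\quad\text{on the open set }\{(x|y)<R\},
\end{equation}
uniformly in $s$. So along some sequence $s\downarrow0$ we have weak limits $\mu_s\to\mu$ and $\mu_s^\iota\to\mu^\iota$, and a vague limit $\lambda_s\to\lambda$. Since $Z_s\to\infty$, the measures $\mu$ and $\mu^\iota$ are carried by $\Lambda$. The comparison \eqref{eq:product} passes to the limit, so $\lambda$ is carried by $\partial^2X$.

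To check \eqref{eq:qc}, fix $a$ and a continuous $f\ge0$ supported in $\{x\in\bar X:(a^{-1}|x)<R\}$. Then
\[
\int f\circ a^{-1}\,d\mu_s=Z_s^{-1}\sum_bf(bp)\psi(|ab|)e^{w(ab)-s|ab|}.
\]
Suppose $s|a|\le1$. Outside a finite set of $b$ that does not depend on $s$, each term is within a factor $e^{K_R+2}$ of $e^{w(a)}$ times the corresponding term of $\int f\,d\mu_s$. The exceptional terms vanish in the limit, which proves \eqref{eq:qc}. The argument for $\mu^\iota$ is the same.

Finally, for $\gamma\in\Gamma$ the density of $\gamma_*\lambda_s$ with respect to $\lambda_s$ is $J(x)J(y)$, where $J(x)=\psi(d(\gamma p,x))/\psi(d(p,x))$. The function $J$ is bounded and tends to $1$ at infinity. Within a compact subset of $Y$, the pairs with a coordinate in a given bounded subset of $X$ have $\lambda_s$-mass tending to $0$, by \eqref{eq:product}. Hence $\gamma_*\lambda=\lambda$.
\end{proof}

\section{The Gibbs property and ergodicity}\label{s.gibbs}

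Fix any Gibbs state $m$, with associated measures $\mu$, $\mu^\iota$ and $\tilde m$.

\subsection{Shadows}
Define
\[
\OO_R(a)=\{\eta\in\bX:(a|\eta)>|a|-R\}=a\{\eta\in\bX:(a^{-1}|\eta)<R\}.
\]
Suppose that $\OO_R(a)$ meets $\OO_R(b)$ and $|a|\le|b|$. Then $(a|b)>|a|-R-\kappa$ by \eqref{eq:hyp}, and therefore
\begin{equation}\label{eq:overlap}
\begin{gathered}
\OO_R(b)\subset\OO_{R+2\kappa}(a),\qquad(a^{-1}|a^{-1}b)<R+\kappa,\\
|a^{-1}b|<|b|-|a|+2R+2\kappa.
\end{gathered}
\end{equation}
Let $\Gamma_n=\{a\in\Gamma:n\le|a|<n+1\}$.

\begin{lemma}\label{lem:shadow}
For $R\ge R_0$ we have $\mu(\OO_R(a))\asymp_Re^{w(a)}$. There is $k$ such that, for all $n\ge0$ and all Borel $U\subset\bar X$,
\begin{equation}\label{eq:sphere}
\sum_{a\in\Gamma_n,\ \OO_{R_0}(a)\subset U}e^{w(a)}\le k\mu(U).
\end{equation}
In particular, $s\PP(\dphi+s)$ is bounded above for $0<s\le1$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:qc} and \eqref{eq:two}, since $\mu(U_1)$ and $\mu(U_2)$ are positive. By \eqref{eq:overlap}, a point lies in at most $M(2R_0+2\kappa+1)$ of the shadows $\OO_{R_0}(a)$ with $a\in\Gamma_n$. This gives \eqref{eq:sphere}. For the last claim, take $U=\bar X$ and sum over $n$ with weights $e^{-sn}$.
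\end{proof}

\subsection{The Gibbs property}
Let $V_R(a)$ be the set of lines $c$ such that $(c,|a|)$ is an $R$-segment for $a$. If $(c,t)$ is any $R$-segment for $a$, then \eqref{eq:metric} and convexity give, for every $r$,
\begin{equation}\label{eq:sandwich}
B_t(c,r)\subset V_{r+3R}(a),\qquad V_r(a)\subset B_t(c,r+3R+2).
\end{equation}

\begin{proposition}\label{prop:gibbs}
There is $R_1$ such that $\tilde m(V_R(a))\asymp_Re^{w(a)}$ for $R\ge R_1$. Consequently $\tilde m$ is a Gibbs measure with exponent $\dphi$.
\end{proposition}
\begin{proof}
If $(\xi,\eta,t)\in V_R(a)$, then $(\xi|\eta)\le R$, $|t|\le R$ and $(p|\eta)_{ap}\le2R$. Thus $\eta\in\OO_{2R+1}(a)$, and the upper bound follows from Lemma \ref{lem:shadow}.

For the lower bound, let $|a|>2R_0+\kappa$, $(a|\xi)<R_0$, $\eta\in\OO_{R_0}(a)$ and $0\le t\le1$. By Lemma \ref{lem:segment}, $(\xi|\eta)\le R_0+\kappa$ and $(\xi,\eta,t)\in V_{5R_0+8\kappa+1}(a)$. By \eqref{eq:two} and Lemma \ref{lem:shadow}, these triples have measure at least a constant times $e^{w(a)}$. For the finitely many remaining $a$, the set $V_{R_1}(a)$ has positive measure once $R_1$ is large.

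The last claim follows from \eqref{eq:sandwich} and Lemma \ref{lem:weights}(1).
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\varphi$ be any potential that has a Gibbs measure $\tilde m'$ with exponent $\sigma$. Then $\varphi$ has the local Bowen property and $\dphi\le\sigma$.
\end{proposition}
\begin{proof}
Apply Definition \ref{def:gibbs} to the compact set $F=\{c:d(c(0),p)\le R\}$ and a large $r$. If $(c,t)$ and $(c',t')$ are $R$-segments for $a$, then $B_t(c,r)\subset B_{t'}(c',r+6R+2)$ by \eqref{eq:sandwich}. Since $|t-t'|\le4R$, this bounds $\Phi(c,t)-\Phi(c',t')$ from above. By symmetry, the local Bowen property holds.

Taking $R=R_*$, we get $e^{\bphi(a)-\sigma|a|}\le k\tilde m'(V_{R'}(a))$ for some $k$ and $R'$. The sets $V_{R'}(a)$ with $a\in\Gamma_n$ lie in a fixed compact set and have multiplicity at most $M(2R'+2)$. So $\sum_{a\in\Gamma_n}e^{\bphi(a)-\sigma|a|}$ is bounded in $n$, and $\dphi\le\sigma$.
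\end{proof}

\subsection{Ergodicity}
The conical limit set $\Lambda_c$ consists of the points that, for some $R$, lie in $\OO_R(a)$ for infinitely many $a$. By \eqref{eq:dist}, $c^+\in\Lambda_c$ if and only if the orbit of $\pi c$ visits some compact set at arbitrarily large times. Call $(a_n)$ an \emph{approach to $\eta$ with source $\xi\in\bX$} if $a_n^{-1}p\to\xi$ and $\eta\in\bigcap_n\OO_R(a_n)$ for some $R$. Every point of $\Lambda_c$ has an approach.

\begin{lemma}\label{lem:density}
Let $f$ be a bounded Borel function on $\bX$. For $\mu$-a.e.\ $\eta$ and every approach $(a_n)$ to $\eta$, with source $\xi$, we have $f\circ a_n\to f(\eta)$ in $\mu$-measure on $\bX\setminus\{\xi\}$.
\end{lemma}
\begin{proof}
Fix an integer $R\ge R_0$. From any family of shadows $\OO_R(a)$, select a disjoint subfamily greedily in order of increasing $|a|$. By \eqref{eq:overlap}, the enlarged shadows $\OO_{R+2\kappa}(a)$ of the selected elements cover the whole family. By Lemma \ref{lem:shadow}, enlarging multiplies the measure by a bounded factor. So the maximal operator for averages over $R$-shadows is of weak type $(1,1)$.

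Approximating $f$ in $L^1(\mu)$ by continuous functions now gives the usual differentiation theorem. That is, for a.e.\ $\eta$, the average of $|f-f(\eta)|$ over $\OO_R(a)$ tends to $0$ as $|a|\to\infty$ with $\eta\in\OO_R(a)$. Take $\eta$ with this property for every integer $R\ge R_0$. For all large $R$, \eqref{eq:qc} gives
\[
\int_{\{\zeta:(a_n^{-1}|\zeta)<R\}}|f(a_n\zeta)-f(\eta)|\,d\mu(\zeta)\to0.
\]
Any compact subset of $\bX\setminus\{\xi\}$ lies in the domain of integration when $R$ and $n$ are large.
\end{proof}

\begin{proposition}\label{prop:HTS}
If $\PP(\dphi)<\infty$, then $m$ is completely dissipative. If $\PP(\dphi)=\infty$, then $\mu(\Lambda_c)=1$, the action of $\Gamma$ on $(\bX,\mu)$ is ergodic, and $m$ is conservative and ergodic.
\end{proposition}
\begin{proof}
In the first case $\mu(\Lambda_c)=0$ by Lemma \ref{lem:shadow} and the Borel--Cantelli lemma. So almost every orbit eventually leaves each compact set.

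In the second case, $S_T=\sum_{|a|\le T}e^{w(a)}$ tends to infinity, and $S_{T+1}-S_T$ is bounded by \eqref{eq:sphere}. If $\OO_{R_0}(a)$ meets $\OO_{R_0}(b)$ and $|a|\le|b|$, then $w(b)\le w(a)+w(a^{-1}b)+K_{R_0+\kappa}$ by \eqref{eq:overlap}. Hence
\[
\sum_{|a|,|b|\le T}\mu(\OO_{R_0}(a)\cap\OO_{R_0}(b))\le kS_TS_{T+2R_0+2\kappa}\le k'\Big(\sum_{|a|\le T}\mu(\OO_{R_0}(a))\Big)^2.
\]
By the Kochen--Stone lemma \cite{KS}, events whose probabilities have divergent sum and obey such a bound occur infinitely often with positive probability. So $\mu(\Lambda_c)>0$.

Let $E$ be a $\Gamma$-invariant Borel set with $\mu(E\cap\Lambda_c)>0$. Lemma \ref{lem:density}, applied to $1_E$, gives $\xi$ with $\mu(E^c\setminus\{\xi\})=0$. Translating by an element that moves $\xi$ shows that $\mu(E^c)=0$. Thus $\mu(\Lambda_c)=1$, and $\Gamma$ acts ergodically. Almost every orbit spends infinite time in some compact set, so $m$ is conservative.

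Let $f$ and $f_0\ge0$ be compactly supported Lipschitz functions on $GX_0$ with $\int f_0\,dm>0$. By \eqref{eq:contract}, their integrals over $[0,T]$ along two lines with the same forward endpoint differ by an amount bounded in $T$. So the divergence of $\int_0^\infty f_0(\pi g_tc)\,dt$ is a $\Gamma$-invariant condition on $c^+$. It holds on a set of positive measure by conservativity, and hence almost everywhere. Likewise the limit of $\int_0^Tf\circ g_t\,dt\big/\int_0^Tf_0\circ g_t\,dt$ is an invariant function of $c^+$, so it equals a constant $L(f)$ almost everywhere. Hopf's ratio ergodic theorem \cite{Aar} gives the existence of this limit and the identity $\int_Af\,dm=L(f)\int_Af_0\,dm$ for each flow-invariant set $A$. Hence $m|_A$ is a multiple of $m$, and $m$ is ergodic.
\end{proof}

Theorem \ref{A} follows from Propositions \ref{prop:construct}, \ref{prop:gibbs}, \ref{prop:necessary} and \ref{prop:HTS}.

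\subsection{Finiteness}
\begin{proposition}\label{prop:pole}
If $m$ is finite, then $\liminf_{s\downarrow0}s\PP(\dphi+s)>0$. If $m$ is infinite, then $\lim_{s\downarrow0}s\PP(\dphi+s)=0$.
\end{proposition}
\begin{proof}
If $\PP(\dphi)<\infty$, then $m$ is dissipative, hence infinite, and the limit is $0$. So we may assume that $m$ is ergodic. Let $R=R_1+1$ and $F=\{c:d(c(0),p)\le R\}$. The function $f=\sum_a1_F\circ a$ on $GX_0$ is bounded and compactly supported. By \eqref{eq:unfold},
\[
\langle f,f\circ g_t\rangle_{L^2(m)}=\sum_a\tilde m(F\cap g_{-t}aF).
\]
For $t\ge0$, the set $F\cap g_{-t}aF$ lies in $V_{3R}(a)$ and is empty unless $|t-|a||\le2R$. It contains $V_{R_1}(a)$ if $0\le t-|a|\le1$. By Proposition \ref{prop:gibbs}, $s\PP(\dphi+s)$ is therefore comparable to $s\int_0^\infty e^{-st}\langle f,f\circ g_t\rangle\,dt$ for $0<s\le1$. By the mean ergodic theorem, this tends to $(\int f\,dm)^2/\|m\|$ if $m$ is finite, and to $0$ otherwise.
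\end{proof}

\section{The variational principle}\label{s.VP}

\subsection{Labels on a cross-section}\label{s.section}
Let $\nu$ be an ergodic flow-invariant probability measure on $GX_0$. Let $\tilde\Sigma$ be the compact set of lines $c$ that are nearest to $p$ at time $0$ and satisfy $d(c(0),p)\le R$. The times at which the orbit of $\pi c$ visits $\pi\tilde\Sigma$ correspond to the projections onto $c$ of the points of $\Gamma p$ within distance $R$ of $c$. So they form a locally finite set. Put
\[
\Sigma=\{z\in\pi\tilde\Sigma:g_tz\notin\pi\tilde\Sigma\text{ for }0<t\le\eps\}.
\]
Every orbit meets this Borel set once $R$ is large and then $\eps$ is small. By ergodicity we can fix $R$ and $\eps$ so that $\nu$-a.e.\ orbit meets $\Sigma$ at arbitrarily large positive and negative times. Discard the orbits that do not.

Let $S:\Sigma\to\Sigma$ be the first return map and $r>\eps$ the return time. The flow is the special flow over $S$ with roof $r$. The measure $\nu$ corresponds to $\bar r^{-1}\bar\nu\otimes dt$, where $\bar\nu$ is an ergodic $S$-invariant probability measure and $\bar r=\int r\,d\bar\nu<\infty$. Thus $h_{\bar\nu}(S)=\bar rh_\nu$.

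Choose a Borel lift $z\mapsto\tilde z\in\tilde\Sigma$ and a Borel map $\alpha:\Sigma\to\Gamma$ with $g_{r(z)}\tilde z=\alpha(z)\widetilde{Sz}$. When $\Gamma$ has torsion there may be several choices, and any of them will do. Define $\alpha_n$ and $r_n$ for $n\in\ZZ$ by $\alpha_0=\mathrm{id}$, $r_0=0$, $\alpha_{n+1}=\alpha_n\cdot(\alpha\circ S^n)$ and $r_{n+1}=r_n+r\circ S^n$. Then $g_{r_n(z)}\tilde z=\alpha_n(z)\widetilde{S^nz}$. Hence
\begin{equation}\label{eq:label}
\text{$\tilde z$ is nearest to $\alpha_n(z)p$ at time $r_n(z)$, at distance at most $R$.}
\end{equation}
In particular $\alpha_n(z)p\to\tilde z^\pm$ as $n\to\pm\infty$, and for $n\ge0$ the pair $(\tilde z,r_n(z))$ is an $R$-segment for $\alpha_n(z)$.

\subsection{Sampling at a random time}
For $0<q\le1$, let $z$ have law $\bar\nu$, and let $N\ge1$ be an independent random integer equal to $n$ with probability $q(1-q)^{n-1}$. Let $\bp_q$ be the law of $\alpha_N(z)$ on $\Gamma$.

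\begin{lemma}\label{lem:random}
We have $H(\bp_q)\ge\dfrac{\bar r}{q}h_\nu+\log\dfrac1q$.
\end{lemma}
\begin{proof}
Consider the Bernoulli shift on $\{0,1\}^\ZZ$ in which the symbol $1$ has probability $q$. Restrict it to the sequences $\omega$ with infinitely many $1$'s in each direction. Its product with $S$ is ergodic and has entropy at least $\bar rh_\nu+q\log(1/q)$. Let $\hat S$ be the map induced by this product on $\{\omega_0=1\}$. By Abramov's formula, $h(\hat S)$ is at least the right side of the stated inequality.

Let $\dots<n_{-1}<n_0=0<n_1<\cdots$ be the positions of the $1$'s in $\omega$. The function $\hat\alpha(z,\omega)=\alpha_{n_1}(z)$ has law $\bp_q$, and
\[
\hat\alpha(\hat S^k(z,\omega))=\alpha_{n_k}(z)^{-1}\alpha_{n_{k+1}}(z)\qquad(k\in\ZZ).
\]
We show that this sequence determines $(z,\omega)$. It determines every $\alpha_{n_k}(z)$, and hence the endpoints $\tilde z^\pm$. These determine $\tilde z$, which is nearest to $p$ at time $0$, and so they determine $z$. By \eqref{eq:label}, we then know each $r_{n_k}(z)$. Since $r_n(z)$ is strictly increasing in $n$, we know each $n_k$. Therefore $h(\hat S)\le H(\hat\alpha)=H(\bp_q)$.
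\end{proof}

For $s>\dphi$, let $\bb_s$ be the probability vector $\bb_s(a)=e^{\bphi(a)-s|a|}/\PP(s)$. The following inequality is the main estimate of the paper.

\begin{proposition}\label{prop:key}
Suppose that $\dphi<\infty$ and $\int\varphi^-d\nu<\infty$. Then $\varphi\in L^1(\nu)$, and $h_\nu$ and $H(\bp_q)$ are finite. For $s>\dphi$ and $0<q\le1$,
\begin{equation}\label{eq:key}
0\le\KL(\bp_q\|\bb_s)\le\frac{\bar r}{q}\Big(s-h_\nu-\int\varphi\,d\nu\Big)+\log\big(q\PP(s)\big)+K_R+2R|s|.
\end{equation}
In particular $h_\nu+\int\varphi\,d\nu\le\dphi$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:weights}(1),
\begin{equation}\label{eq:pointwise}
0\le-\log\bb_s(\alpha_N(z))\le sr_N(z)-\Phi(\tilde z,r_N(z))+\log\PP(s)+K_R+2R|s|.
\end{equation}
Since $\EE N=1/q$, every Borel function $f\ge0$ satisfies
\[
\EE\int_0^{r_N(z)}f(g_tz)\,dt=\frac{\bar r}{q}\int f\,d\nu.
\]
Apply this to $1$, $\varphi^-$ and $\varphi^+$. The right side of \eqref{eq:pointwise} is nonnegative, so $\int\varphi^+d\nu<\infty$. Taking expectations in \eqref{eq:pointwise} gives
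\[
-\sum\bp_q\log\bb_s\le\frac{\bar r}{q}\Big(s-\int\varphi\,d\nu\Big)+\log\PP(s)+K_R+2R|s|<\infty.
\]
So $H(\bp_q)$ is finite. Lemma \ref{lem:random} shows that $h_\nu$ is finite and gives \eqref{eq:key}. For the last claim, multiply \eqref{eq:key} by $q$, let $q\to0$, and then let $s\downarrow\dphi$.
\end{proof}

\subsection{The lower bound}
Here $\dphi$ may be infinite.

\begin{proposition}\label{prop:lower}
For every $s<\dphi$ there is a compactly supported invariant probability measure $\nu$ with $h_\nu+\int\varphi\,d\nu>s$.
\end{proposition}
\begin{proof}
Fix $s'\in(s,\dphi)$. For $U,V\subset\bar X$, let $\Gamma(U,V)=\{a:a^{-1}p\in U,\ ap\in V\}$. Call $(\xi,\eta)\in\bar X^2$ \emph{heavy} if the part of $\PP(s')$ indexed by $\Gamma(U,V)$ diverges for all neighborhoods $U$ of $\xi$ and $V$ of $\eta$. A heavy pair exists by compactness, and it lies in $\bX\times\bX$ by discreteness.

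For fixed $b\in\Gamma$, replacing $a$ by $ba$ moves $a^{-1}p$ a bounded distance. It also changes $\bphi(a)$ and $|a|$ by bounded amounts, because $(b^{-1}|a)\le|b|$. So if $(\xi,\eta)$ is heavy, then so is $(\xi,b\eta)$. Since $\Gamma$ does not fix $\eta$, there is a heavy pair of distinct points. Choose their neighborhoods $U,V$ so that the Gromov product on $U\times V$ is bounded by some $D$. Put $D_1=5(D+\kappa)+8\kappa$.

Since $s<s'$, the sums of $e^{\bphi(a)-s|a|}$ over $\Gamma(U,V)\cap\Gamma_n$ are unbounded in $n$. Join distinct $a,b\in\Gamma$ by an edge if $d(ap,bp)$ or $d(a^{-1}p,b^{-1}p)$ is at most $2D_1+2$. This graph has bounded degree, so it has a proper coloring with finitely many colors. We can therefore find $n>D_1$ and a set $A\subset\Gamma(U,V)\cap\Gamma_n$, containing no edge, such that
\[
Z:=\sum_{a\in A}e^{\bphi(a)-s|a|}>e^{K_{D_1}+|s|D_1}.
\]

For $\omega\in A^\ZZ$ and $k\ge1$, set $x_0=p$, $x_k=\omega_0\cdots\omega_{k-1}p$ and $x_{-k}=\omega_{-1}^{-1}\cdots\omega_{-k}^{-1}p$. For all $k\in\ZZ$ we have $(x_{k-1}|x_{k+1})_{x_k}=(\omega_{k-1}^{-1}|\omega_k)\le D$. By Lemmas \ref{lem:chain} and \ref{lem:segment}, the two limits of this sequence are joined by a line $c_\omega$, nearest to $p$ at time $0$, with
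\[
d(c_\omega(0),p),\quad d(c_\omega(|\omega_0|),\omega_0p),\quad d(c_\omega(-|\omega_{-1}|),\omega_{-1}^{-1}p)\ \le\ D_1.
\]
Let $r(\omega)$ be the time at which $c_\omega$ is nearest to $\omega_0p$. Then $|r(\omega)-|\omega_0||\le D_1$, and $(c_\omega,r(\omega))$ is a $D_1$-segment for $\omega_0$. Also $g_{r(\omega)}c_\omega=\omega_0c_{\omega'}$, where $\omega'$ is the shift of $\omega$. So $(\omega,t)\mapsto\pi(g_tc_\omega)$ is a Borel factor map from the special flow with roof $r$ onto a relatively compact subset of $GX_0$.

This map is finite-to-one. Indeed, $\omega_0p$ and $\omega_{-1}^{-1}p$ lie within $D_1+1$ of $c_\omega(n)$ and $c_\omega(-n)$. As $A$ contains no edge, $c_\omega$ determines $\omega_0$ and $\omega_{-1}$, and by induction all of $\omega$. Now fix $c\in GX$, and suppose that $g_tc_\omega=bc$ with $b\in\Gamma$ and $0\le t<r(\omega)$. Then $d(bc(0),p)\le n+1+2D_1$, which leaves finitely many $b$. Each $b$ determines $t$ and $c_\omega$.

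Give $A^\ZZ$ the Bernoulli measure with weights $\bp(a)=e^{\bphi(a)-s|a|}/Z$, and let $\nu$ be the image of its normalized suspension. Abramov's formula gives
\begin{align*}
\Big(h_\nu+\int\varphi\,d\nu-s\Big)\EE r&=H(\bp)+\EE\big[\Phi(c_\omega,r(\omega))-sr(\omega)\big]\\
&\ge\log Z-K_{D_1}-|s|D_1>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\int\varphi^-d\nu<\infty$, the same holds for almost every ergodic component of $\nu$. So Proposition \ref{prop:key} gives $P(\varphi)\le\dphi$. Proposition \ref{prop:lower} gives the reverse inequality using compactly supported measures.
\end{proof}

\section{Existence and uniqueness of equilibrium states}\label{s.ES}

Assume that $\dphi<\infty$, and let $m$ be a Gibbs state. If $m$ is finite, we write $\bar m=m/\|m\|$. This measure is conservative, so it is ergodic by Proposition \ref{prop:HTS}.

\subsection{Existence}
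\begin{proposition}\label{prop:exist}
If $m$ is finite and $\int\varphi^-dm<\infty$, then $\bar m$ is an equilibrium state.
\end{proposition}
\begin{proof}
Apply \S\ref{s.section} to $\nu=\bar m$. Proposition \ref{prop:key} with $q=1$ shows that $H(\alpha)<\infty$ and $\varphi\in L^1(\nu)$. For $n\ge1$ and $a\in\Gamma$, consider the set $\{g_tz:\alpha_n(z)=a,\ 0\le t<\eps\}$. It has $\nu$-measure $\eps\bar\nu\{\alpha_n=a\}/\bar r$, and it lies in $\pi V_{3R+\eps}(a)$. By Proposition \ref{prop:gibbs}, $\bar\nu\{\alpha_n=a\}\le ke^{w(a)}$, with $k$ independent of $n$ and $a$. By Lemma \ref{lem:weights}(1), there is a constant $K$ such that
\[
H(\alpha_n)\ge-\int w(\alpha_n)\,d\bar\nu-\log k\ge n\bar r\Big(\dphi-\int\varphi\,d\nu\Big)-K.
\]
Since $\alpha_n$ is a function of $\alpha,\dots,\alpha\circ S^{n-1}$, we have $\bar rh_\nu=h_{\bar\nu}(S)\ge\limsup H(\alpha_n)/n$. Hence $h_\nu+\int\varphi\,d\nu\ge\dphi=P(\varphi)$.
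\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:unique}
If $\nu$ is an ergodic equilibrium state, then $m$ is finite and $\nu=\bar m$.
\end{proposition}
\begin{proof}
By Theorem \ref{B}, $h_\nu+\int\varphi\,d\nu=\dphi$. Put $s=\dphi+q$ in \eqref{eq:key}. The first term on the right becomes $\bar r$, so there is a constant $K$ such that
\[
0\le\KL(\bp_q\|\bb_{\dphi+q})\le\log\big(q\PP(\dphi+q)\big)+K\qquad(0<q\le1).
\]
This has two consequences. First, $q\PP(\dphi+q)\ge e^{-K}$, so $m$ is finite by Proposition \ref{prop:pole}. Second, by Lemma \ref{lem:shadow}, the relative entropy is bounded by a constant $K'$ independent of $q$.

Let $\nu^+$ be the law of $\tilde z^+$ under $\bar\nu$. We claim that $\nu^+\ll\mu$. Let $E\subset\bX$ be compact with $\mu(E)=0$, and let $\varrho>0$. Choose open sets $U,U'\subset\bar X$ with $E\subset U$, $\bar U\subset U'$ and $\mu(U')<\varrho$. Let $A=\{a:ap\in U\}$.

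If $\tilde z^+\in E$, then $\alpha_n(z)\in A$ for all large $n$. Since $N\to\infty$ in probability as $q\to0$, it follows that
\[
\liminf_{q\to0}\bp_q(A)\ge\nu^+(E).
\]
On the other hand, $\OO_{R_0}(a)\subset U'$ for all but finitely many $a\in A$, because $(a|\eta)>|a|-R_0$ on this shadow. The exceptional elements have $\bb_{\dphi+q}$-mass tending to $0$. So \eqref{eq:sphere} gives
\[
\limsup_{q\to0}\bb_{\dphi+q}(A)\le\limsup_{q\to0}\frac{k\varrho}{(1-e^{-q})\PP(\dphi+q)}\le ke^K\varrho.
\]
For small $\varrho$, \eqref{eq:KLset} now yields
\[
\nu^+(E)\log\frac1{ke^K\varrho}\le K'+\log2.
\]
Letting $\varrho\to0$ gives $\nu^+(E)=0$. The claim follows by inner regularity.

Call a line $c$ \emph{generic} if $\frac1T\int_0^Tf(\pi g_tc)\,dt\to\int f\,d\bar m$ for all $f\in C_c(GX_0)$. By \eqref{eq:contract}, this depends only on $c^+$. By Birkhoff's theorem and the ergodicity of $\mu$, the forward endpoints of generic lines have full $\mu$-measure. They therefore have full $\nu^+$-measure, so $\nu$-a.e.\ orbit is generic. Birkhoff's theorem for $\nu$ gives $\nu=\bar m$.
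\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, almost every ergodic component of an equilibrium state $\nu$ is an equilibrium state. Proposition \ref{prop:unique} then shows that $m$ is finite and $\nu=\bar m$. In particular $\int\varphi^-dm<\infty$. The converse is Proposition \ref{prop:exist}, and the finiteness criterion is Proposition \ref{prop:pole}.
\end{proof}

\section{The Bernoulli property}\label{s.bernoulli}

Assume that $m$ is a finite Gibbs state. By Proposition \ref{prop:HTS}, $\mu(\Lambda_c)=1$ and $\Gamma$ acts ergodically on $(\bX,\mu)$.

\subsection{The action on horospheres}
Let $\HH=\bX\times\RR$, with the measure $\mu\otimes dt$. The fibers of the map $\hor(c)=(c^+,\beta_{c^+}(p,c(0)))$ are the strong stable leaves. This map carries the flow to translation in $t$. It carries the action of $\Gamma$ to
\[
a(\zeta,t)=(a\zeta,t+b(a,\zeta)),\qquad b(a,\zeta)=\beta_\zeta(a^{-1}p,p)=|a|-2(a^{-1}|\zeta).
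\]
The next lemma uses the familiar principle that translation lengths are periods of the Busemann cocycle; compare \cite{Kai,Rob}.

\begin{lemma}\label{lem:horo}
One of the following holds, and the first holds if the length spectrum is non-arithmetic.
\begin{enumerate}
\item The action of $\Gamma$ on $\HH$ is ergodic.
\item There are $\tau>0$ and a Borel map $\theta:\HH\to\RR/\tau\ZZ$ with $\theta(\eta,t)=\theta(\eta,0)+t$, which is $\Gamma$-invariant almost everywhere. Every bounded invariant function is almost everywhere a function of $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a bounded invariant Borel function. The averages $\eps^{-1}\int_0^\eps f(\eta,t+u)\,du$ are invariant and converge to $f$ almost everywhere. So it suffices to treat functions $f$ that are uniformly Lipschitz in $t$.

Apply Lemma \ref{lem:density} to $f(\cdot,t)$ for each rational $t$, and pass to a diagonal subsequence. For a.e.\ $\eta$ we obtain an approach $(a_n)$, with source $\xi$, such that $f(a_n\zeta,\cdot)\to f(\eta,\cdot)$ locally uniformly for a.e.\ $\zeta\ne\xi$. Let $\gamma$ be hyperbolic, with translation length $\ell$. Invariance under $a_n\gamma a_n^{-1}$ reads
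\[
f(a_n\zeta,t)=f\big(a_n\gamma\zeta,\ t+b(\gamma,\zeta)+2(a_n^{-1}|\zeta)-2(a_n^{-1}|\gamma\zeta)\big).
\]
Letting $n\to\infty$, we see that $b(\gamma,\zeta)+2(\xi|\zeta)-2(\xi|\gamma\zeta)$ is a period of $f(\eta,\cdot)$ for a.e.\ $\zeta\notin\{\xi,\gamma^{-1}\xi\}$. By continuity and full support, this holds for every such $\zeta\in\Lambda$. At a fixed point of $\gamma$ other than $\xi$, the expression equals $\pm\ell$. So for a.e.\ $\eta$, every translation length is a period of $f(\eta,\cdot)$. In the non-arithmetic case $f$ is thus an invariant function of $\eta$ alone, and so it is constant.

In general, fix one translation length $\ell$. Let $J$ be the set of $j\in\ZZ$ for which there is an a.e.\ invariant function $e_j=v_j(\eta)e^{2\pi ijt/\ell}$ with $|v_j|=1$. This set is a subgroup. By ergodicity on $\bX$, each $e_j$ is unique up to a constant factor. Each term $v(\eta)e^{2\pi ijt/\ell}$ of the Fourier series of $f$ is invariant, so $|v|$ is constant. Hence the term vanishes unless $j\in J$, in which case it is a multiple of $e_j$. If $J=\{0\}$, we obtain (1). If $J=j\ZZ$ with $j>0$, we obtain (2) by setting $\tau=\ell/j$ and $e^{2\pi i\theta/\tau}=e_j$.
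\end{proof}

The following is a case of Thorisson's coupling theorem \cite{Tho}.

\begin{lemma}\label{lem:couple}
Let $\rho_1,\rho_2\ll\mu\otimes dt$ be probability measures on $\HH$ that agree on $\Gamma$-invariant sets. Then they have a coupling carried by pairs of points in the same $\Gamma$-orbit.
\end{lemma}
\begin{proof}
Enumerate $\Gamma$. At the step for $a$, let $\rho^a$ be the minimum of what remains of $\rho_1$ and the image under $a^{-1}$ of what remains of $\rho_2$. Remove $\rho^a$ from the first measure and $a_*\rho^a$ from the second. The final remainders $\rho_1',\rho_2'$ still agree on invariant sets. Let $A_i$ be the set where the density of $\rho_i'$ is positive. By construction $A_1\cap a^{-1}A_2$ is null for every $a$. So $\rho_2'(\Gamma A_2)=\rho_1'(\Gamma A_2)=0$, and both remainders vanish. The required coupling is $\sum_a(\mathrm{id},a)_*\rho^a$.
\end{proof}

\subsection{Very weak Bernoulli partitions}
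Let $T$ be an invertible map preserving a probability measure $\nu$, and let $\QQ$ be a finite partition. For probability measures $\rho,\rho'$, let $\bar d_n(\rho,\rho')$ be the infimum, over their couplings, of the expected proportion of $k\in\{0,\dots,n-1\}$ with $\QQ(T^kz)\ne\QQ(T^kz')$. This is convex in $\rho$. The partition is very weak Bernoulli if
\begin{equation}\label{eq:vwb}
\lim_{n\to\infty}\ \sup_{j\ge1}\sum_{A\in T\QQ\vee\dots\vee T^j\QQ}\nu(A)\,\bar d_n(\nu(\cdot|A),\nu)=0.
\end{equation}
By Ornstein's theory \cite{Orn}, if an increasing sequence of such partitions separates points, then $T$ is isomorphic to a Bernoulli shift, possibly of infinite entropy. A flow is Bernoulli if its time-one map is.

\begin{proof}[Proof of Theorem \ref{D}]
In case (1) of Lemma \ref{lem:horo}, put $\tau=1$ and $\theta=0$. In both cases let $T=g_\tau$. The map $\theta\circ\hor$ descends to a flow-invariant set of full measure in $GX_0$, and we denote it and its lift by $\theta$. Let $\hat m=\chi\tilde m/\|m\|$, so that $\pi_*\hat m=\bar m$. Let $\hat m_u$ be the conditional measure of $\hat m$ on $\{\theta=u\}$, and put $m_u=\pi_*\hat m_u$.

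In case (2) we have $\theta\circ g_t=\theta+t$, so for a.e.\ $u$ the flow is the suspension of $(T,m_u)$ under the constant roof $\tau$. In both cases it therefore suffices to show that $(T,m_u)$ is Bernoulli for $\theta_*\bar m$-a.e.\ $u$. Call a probability measure $\rho$ on $GX$ \emph{$u$-regular} if $\theta=u$ holds $\rho$-a.e.\ and the law of $c^+$ under $\rho$ is absolutely continuous with respect to $\mu$.

\emph{Step 1: partitions.} For $z_0\in GX_0$, the monotone function $r\mapsto\bar m(B(z_0,r))$ is differentiable at almost every $r$. Let $\QQ$ be generated by finitely many balls with such radii. Some increasing sequence of these partitions separates points. Let $\partial_\eps$ be the union of the corresponding shells $\{z:|d_{GX_0}(z,z_0)-r|\le\eps\}$. Then $\bar m(\partial_\eps)=O(\eps)$. If $z\notin\partial_\eps$, then the $\eps$-ball about $z$ lies in $\QQ(z)$. For a.e.\ $u$, we have $m_u(\partial_\eps)\to m_u(\partial_0)=0$ as $\eps\to0$.

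\emph{Step 2: conditioning on the past.} The \emph{past} of $c$ is the sequence $(\QQ(T^{-k}\pi c))_{k\ge1}$. By the Borel--Cantelli lemma, $\hat m$-a.e.\ $c$ satisfies $T^{-k}\pi c\notin\partial_{e^{-k\tau/2}}$ for all large $k$. For such $c$, by \eqref{eq:contract}, the past of any $c'\in W^{uu}(c)$ differs from that of $c$ in finitely many places. So only countably many pasts occur on $W^{uu}(c)$.

Use the coordinates $(c^-,c^+,\beta_{c^-}(c(0),p))$ on $GX$. In them $\hat m\ll\mu^\iota\otimes\mu\otimes dt$, and the strong unstable leaves are given by fixing the first and last coordinates. By Fubini's theorem, under almost every conditional measure of $\hat m$ on a leaf, the law of $c^+$ is absolutely continuous with respect to $\mu$. This remains true after conditioning on one of the countably many pasts.

The function $\theta$ is almost everywhere a function of the strong unstable leaf. Indeed, every $T$-invariant function in $L^2(\bar m)$ is a limit of backward Birkhoff limits of functions in $C_c(GX_0)$, and these are constant on leaves. Consequently, for a.e.\ $u$ we can write $\hat m_u=\int\rho\,dL_u(\rho)$, where each $\rho$ is $u$-regular and is carried by lines with a single past. In particular $\hat m_u$ is $u$-regular. By convexity, the supremum in \eqref{eq:vwb} for $m_u$ is at most $\int\bar d_n(\pi_*\rho,m_u)\,dL_u(\rho)$. By dominated convergence, it remains to prove that $\bar d_n(\pi_*\rho,m_u)\to0$ for every $u$-regular $\rho$.

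\emph{Step 3: matching futures.} Fix $\eps>0$. Let $(c,t)$ and $(c',t')$ have laws $\rho\otimes\mathrm{Unif}[0,\eps]$ and $\hat m_u\otimes\mathrm{Unif}[0,\eps]$. The laws of $\hor(g_tc)$ and $\hor(g_{t'}c')$ are absolutely continuous with respect to $\mu\otimes dt$. They give the same distribution to $\theta$, so by Lemma \ref{lem:horo} they agree on invariant sets. By Lemma \ref{lem:couple} and disintegration, we can couple $(c,t)$ with $(c',t')$ so that $g_{t'}c'\in\Gamma W^{ss}(g_tc)$ almost surely.

Then \eqref{eq:contract} gives $\limsup_kd_{GX_0}(T^k\pi c,T^k\pi c')\le\eps$. So for all large $k$, the two points lie in the same element of $\QQ$ unless $T^k\pi c'\in\partial_{2\eps}$. Since $m_u$ is $T$-invariant,
\[
\limsup_{n\to\infty}\bar d_n(\pi_*\rho,m_u)\le m_u(\partial_{2\eps}).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
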